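\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{propos}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathsf Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Zero}{Zero}

\begin{document}
\title{On zero sequences of entire absolutely monotonic functions.\\ A criterion via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Z$ be a sequence of points of $\CC$. Ostrovskii's problem asks when $\Z$ is the zero sequence of an entire Laplace transform of a positive measure on $[0,+\infty)$, that is, up to the reflection $z\mapsto -z$, of an entire absolutely monotonic function. Katkova and Vishnyakova answered this for sequences avoiding an angle around the positive half-axis. We give a criterion for arbitrary sequences. Besides symmetry, absence of real points and the Blaschke conditions, it consists in the convergence of the series $\sum 2^j/T_j$. Here $T_j$ is the time that the backward heat flow needs to bring one of the points of $\Z$ in the $j$th dyadic rectangle to the segment $[2^j,2^{j+2}]$. We deduce conditions in terms of distances, and show that a zero sequence can cease to be one after deleting points or after an almost exponentially small perturbation.
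\end{abstract}

\section{Introduction}

An entire function $f\not\equiv0$ is \emph{absolutely monotonic} if $f^{(k)}\ge0$ on $\RR$ for all $k\ge0$. By Bernstein's theorem \cite{Wi}, this means that $F(z):=f(-z)$ has the form
\begin{equation}\label{L}
F(z)=\int_{[0,+\infty)}e^{-zu}\,d\sigma(u),\qquad z\in\CC,
\end{equation}
with a positive measure $\sigma\ne0$ and an absolutely convergent integral. Up to rotation and normalization, these are the entire characteristic functions of nonnegative random variables. Our aim is to describe their zero sequences.

For measures on the whole line the corresponding description is due to Kamynin and Ostrovskii \cite{KO}. The problem for the half-line goes back to Ostrovskii; see \cite{KV}. There the obvious necessary conditions (Definition~\ref{adm} below) are known to be insufficient, since the zeros of \eqref{L} must recede from the positive half-axis. Katkova and Vishnyakova \cite{KV} solved the problem for sequences that avoid an angle $\{|\arg z|<\alpha\}$. To our knowledge, no criterion for arbitrary sequences was known.

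As in \cite{KO}, we first construct a suitably bounded function with the given zeros and then deal with positivity. Proving positivity by the saddle point method is an idea familiar from \cite{Ha}, \cite{DA}, \cite{BE}. The flow in our criterion is that of de Bruijn and Newman \cite{dB}, \cite{Ne}. No results of these papers, or of \cite{KV}, are used in the proofs.

\subsection{Notation and conventions}

Sequences of points have no finite limit points, may be finite or empty, and are counted with multiplicities. The zero sequence of $F$ is $\Zero_F$. A holomorphic function is \emph{real} if it is real at real points. For $\omega\ge0$ put $\Pi_\omega:=\{\Re z\ge-\omega\}$.

Let $\mathcal L$ be the class of functions \eqref{L}. Let $\mathcal B$ be the class of entire functions that are bounded in every $\Pi_\omega$ and strictly positive on $\RR$. Clearly $\mathcal L\subset\mathcal B$. The letters $c,C$ denote positive constants, which are absolute unless stated otherwise.

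For a polynomial $p$ and $t>0$, the \emph{backward heat flow} is
\begin{equation}\label{H}
H_tp(x):=\sum_{k\ge0}\frac{(-t)^k}{k!}\,p^{(2k)}(x)=\frac1{\sqrt{4\pi t}}\int_\RR p(x+iy)\,e^{-y^2/(4t)}\,dy .
\end{equation}

We use two standard estimates. The first is the Korkine--Zolotarev inequality \cite{Ac}: for a real monic polynomial $q$ and an interval $I$ of length $\ell$,
\begin{equation}\label{KZ}
\frac1\ell\int_I|q(s)|\,ds\ge(\ell/4)^{\deg q}.
\end{equation}
For the second, let $\psi\in C^3[-\eta,\eta]$ be complex-valued, with $\psi(0)=\psi'(0)=0$, $\psi''(0)=-V\in\RR$ and $\Re\psi(y)\le-ay^2$, where $a>0$. Then $V\ge2a$, and Taylor's formula gives
\begin{equation}\label{Lap}
\int_{-\eta}^{\eta}\bigl|e^{\psi(y)}-e^{-Vy^2/2}\bigr|\,dy\le\frac{\max|\psi'''|}6\int_\RR|y|^3e^{-ay^2}dy=\frac{\max|\psi'''|}{6a^2}.
\end{equation}

\subsection{Main results}

\begin{definition}\label{adm}
A sequence $\Z$ is \emph{admissible} if it is symmetric with respect to $\RR$, has no real points, and
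\begin{equation}\label{Bl}
\sum_{a\in\Z\cap\Pi_\omega}\frac{1+|\Re a|}{1+|a|^2}<+\infty\qquad\text{for every }\omega\ge0 .
\end{equation}
\end{definition}

If $F\in\mathcal B$, then $\Zero_F$ is admissible, because \eqref{Bl} follows from the Blaschke condition in $\Pi_{\omega+1}$.

\begin{definition}\label{Tj}
Let $\Z$ be admissible. For $j=0,1,\dots$ put
\[
I_j:=[2^j,2^{j+2}],\qquad Q_j:=\{2^{j-1}\le\Re z\le2^{j+3},\ |\Im z|\le2^j\},
\]
and $p_j(z):=\prod_{a\in\Z\cap Q_j}(z-a)$. The $j$th \emph{landing time} of $\Z$ is
\[
T_j:=\inf\{t>0\colon H_tp_j\text{ has a zero on }I_j\},\qquad\inf\varnothing:=+\infty .
\]
\end{definition}

Since $p_j>0$ on $\RR$, we have $T_j>0$, and $H_tp_j>0$ on $I_j$ for $t<T_j$. Each $T_j$ depends on finitely many points of $\Z$. For example, if $\Z\cap Q_j=\{a,\bar a\}$ with $\Re a\in I_j$, then $T_j=(\Im a)^2/2$.

\begin{theorem}[criterion for zero sequences]\label{th1}
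For a sequence $\Z\subset\CC$ the following statements are equivalent.
\begin{itemize}
\item[\bf z1.] $\Z=\Zero_F$ for some $F\in\mathcal L$.
\item[\bf z2.] $\Z$ is admissible and
\begin{equation}\label{crit}
\sum_{j=0}^\infty\frac{2^j}{T_j}<+\infty .
\end{equation}
\item[\bf z3.] $\Z=\Zero_F$ for a function \eqref{L} whose measure $\sigma$ has a density of class $C^\infty(\RR)$ that is strictly positive on $(0,+\infty)$.
\end{itemize}
\end{theorem}

\begin{remark}
The implication {\bf z3}$\Rightarrow${\bf z1} is trivial, and {\bf z1}$\Rightarrow${\bf z2} is proved in Subsection~\ref{nec}. The implication {\bf z2}$\Rightarrow${\bf z3} rests on the multiplier Theorem~\ref{th2} of Subsection~\ref{mult}. In \S\,\ref{dist} we derive conditions in terms of distances, which contain the result of \cite{KV}. Theorem~\ref{th3} there shows that no criterion can be insensitive to very small displacements of the points. In \S\,\ref{sev} a part of the construction is applied to measures on $\RR^d$.
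\end{remark}

\section{Proof of Theorem \ref{th1}}

Whenever $j$ and $x\in I_j$ are fixed, we write
\begin{equation}\label{P}
R:=2^j,\qquad P(w):=R^{-\deg p_j}\,p_j(x+Rw).
\end{equation}
The polynomial $P$ is monic and positive on $\RR$. Its zeros lie in $\{|w|\le8\}$, so
\begin{equation}\label{Pb}
|P(w)|\le(8+|w|)^{\deg P}.
\end{equation}

\subsection{Proof of the implication z1$\Rightarrow$z2}\label{nec}

We start from the canonical representation in a half-plane. For $\Re z>0$ put
\[
g(z,a):=\frac1{2\Re a}\log\Bigl|\frac{z+\bar a}{z-a}\Bigr|\quad(\Re a>0),\qquad
g(z,a):=\frac{\Re z}{|z-a|^2}\quad(\Re a=0).
\]
Since $|z+\bar a|^2-|z-a|^2=4\Re z\Re a$, we have
\begin{equation}\label{g}
\frac{\Re z}{|z+\bar a|^2}\le g(z,a)\le\frac{\Re z}{|z-a|^2}.
\end{equation}

\begin{theoA}[see \cite{Le}]
Let $F\not\equiv0$ be entire with $|F|\le1$ on $\Pi_0$. Let $\nu$ be the sum of the measure $-\pi^{-1}\log|F(it)|\,dt$ on the imaginary axis and of the masses $2\Re a$ at the zeros $a$ of $F$ with $\Re a>0$. Then $\int(1+|a|^2)^{-1}d\nu(a)<+\infty$, and for some $\tau\ge0$
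\begin{equation}\label{rep}
-\log|F(z)|=\tau\Re z+\int g(z,a)\,d\nu(a),\qquad\Re z>0 .
\end{equation}
\end{theoA}

\begin{lemma}\label{loc}
Let $F\in\mathcal B$, $|F|\le1$ on $\Pi_0$, and $\Z=\Zero_F$. There are numbers $n_j\ge1$ with $\sum2^{-j}n_j<+\infty$, and a continuous function $m$ on $[1,+\infty)$ with $m(+\infty)=\tau$, such that the following holds for all $j$ and $x\in I_j$, with $A:=F(x)/P(0)>0$.
\begin{itemize}
\item[\rm(i)] $\deg P\le n_j$.
\item[\rm(ii)] For $|w|\le1/4$,
\[
F(x+Rw)=A\,P(w)\exp\bigl(\gamma(w)+\delta w-Rm(x)w\bigr).
\]
Here $\delta\in[-n_j,n_j]$, and $\gamma$ is a real holomorphic function with $\gamma(0)=\gamma'(0)=0$ and $|\gamma|\le n_j$.
\item[\rm(iii)] $|F(x+iy)|\le A\exp(n_j+\dots+n_l)$ for $l\ge j$ and $|y|\le2^l$.
\end{itemize}
\end{lemma}

\begin{proof}
With a large absolute constant $C_0$, put
\[
n_j:=C_0\Bigl(1+\int\frac{4^j\,d\nu(a)}{(2^j+|a|)^3}\Bigr),\qquad m(x):=\tau+\int\frac{d\nu(a)}{x^2+|a|^2}.
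\]
The series $\sum2^{-j}n_j$ converges because $\sum_j2^j(2^j+|a|)^{-3}\le C(1+|a|)^{-2}$. Each zero in $Q_j$ contributes at least $10^{-3}$ to the first integral, which gives (i).

Let $|z-x|\le R/4$ and $\ell:=F'/F-p_j'/p_j$. Differentiating \eqref{rep} gives
\begin{multline*}
\ell(z)+m(x)=\int_{a\notin Q_j}\frac{z^2+x^2+z(\bar a-a)}{(z-a)(z+\bar a)(x^2+|a|^2)}\,d\nu(a)\\
+\sum_{a\in\Z\cap Q_j}\Bigl(\frac{2\Re a}{x^2+|a|^2}-\frac1{z+\bar a}\Bigr).
\end{multline*}
For $a\in\Pi_0\setminus Q_j$ we have $|z+\bar a|\ge|z-a|\ge c(R+|a|)$. So the integrand is $O(R(R+|a|)^{-3})$. Each term of the sum is $O(1/R)$. Hence $R|\ell(z)+m(x)|\le n_j$, and (ii) holds with $\delta:=R(\ell(x)+m(x))$ and $\gamma'(w):=R(\ell(x+Rw)-\ell(x))$.

For $a\in Q_j$ we have $|x+\bar a|\le13R$. Thus \eqref{rep} and $g\ge0$ give
\[
\log\frac{|F(x+iy)|}A\le(\log13)\deg P+\int_{a\notin Q_j}\bigl(g(x,a)-g(x+iy,a)\bigr)\,d\nu(a).
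\]
In the integral, $r:=|x-a|$ is comparable to $R+|a|$, and $|x+iy+\bar a|\le r+9\cdot2^l$. By \eqref{g} the integrand is at most $CR\min(r,2^l)/r^3$. Let $k$ be the largest integer in $[j,l]$ with $2^k\le R+|a|$. Then $2^k\ge R$, and $2^k$ is comparable to $\min(r,2^l)$. So the integrand is at most $C4^k(2^k+|a|)^{-3}$. Bounding this term by the sum over all $k\in[j,l]$, we get (iii).
\end{proof}

The next lemma says that a function close to a narrow Gaussian is positive definite up to an exponentially small error.

\begin{lemma}\label{sad}
For each $M\ge1$ there are $\eta\in(0,1/16]$ and $\lambda_0\ge2$ with the following property. Let $\lambda\ge\lambda_0$, and let $\varphi$ be a real holomorphic function on $\{|w|\le1/4\}$ such that
\[
\varphi(0)=\varphi'(0)=0,\qquad\varphi''(0)\ge\lambda,\qquad|\varphi|\le M\lambda .
\]
Then, with $\kappa:=\eta^2/4$, the real-valued function $J(v):=\int_{-\eta}^\eta e^{\varphi(iy)-ivy}dy$ satisfies
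\begin{equation}\label{J}
|J(v)|\le1,\qquad J(v)\ge\lambda^{-1}e^{-v^2/\lambda}-e^{-\kappa\lambda}\qquad\text{for all }v\in\RR .
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's inequalities, $|\varphi''|+|\varphi'''|\le CM\lambda$ for $|w|\le1/8$. Choose $\eta=\eta(M)$ so that $\Re\varphi''\ge\lambda/2$ for $|w|\le2\eta$. Then $\Phi(w):=\varphi(w)-vw$ satisfies
\begin{equation}\label{Phi}
\Re\Phi(\xi+iy)\le\Phi(\xi)-\lambda y^2/4,\qquad \xi,y\in[-\eta,\eta].
\end{equation}
In particular $|J|\le2\eta$.

Let $s$ be the minimum point of $\Phi$ on $[-\eta,\eta]$. Then $\Phi(s)\ge\lambda s^2/4-vs\ge-v^2/\lambda$. By convexity, $\Phi\le0$ between $0$ and $s$. Cauchy's theorem and \eqref{Phi} give
\[
\Bigl|J(v)-\int_{-\eta}^\eta e^{\Phi(s+iy)}dy\Bigr|\le2\eta e^{-\kappa\lambda}.
\]

If $|s|<\eta$, then $\Phi'(s)=0$. By \eqref{Lap}, for large $\lambda$ the last integral is at least
\[
e^{\Phi(s)}\bigl(c(M\lambda)^{-1/2}-CM/\lambda\bigr)\ge\lambda^{-1}e^{-v^2/\lambda}.
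\]

If $|s|=\eta$, then $0=\Phi(0)\ge\Phi(s)+\kappa\lambda$. Hence $|J(v)|\le4\eta e^{-\kappa\lambda}$ and $e^{-v^2/\lambda}\le e^{-\kappa\lambda}$. Since $4\eta+1/\lambda\le1$, \eqref{J} holds in this case too.
\end{proof}

We prove slightly more than is needed here; the extra freedom will be used in \S\,\ref{dist}.

\begin{propos}\label{pr}
There is an absolute constant $C_1$ with the following property. Let $F\in\mathcal L$, $F(0)=1$, $x\in I_j$ and $n\ge n_j$, in the notation of Lemma~\ref{loc}. Let $G$ be a real entire function with $|G(iy)|\le e^{n(3+|y|)}$ for $y\in\RR$. Suppose that $G=Pe^{\gamma_1}$ on $\{|w|\le1/4\}$, where $\gamma_1$ is real holomorphic, $\gamma_1(0)=\gamma_1'(0)=0$ and $|\gamma_1|\le n$. Then
\[
\int_\RR G(iy)\,e^{-\lambda y^2}dy>0\qquad\text{for all }\lambda\ge C_1n .
\]
\end{propos}

\begin{proof}
By \eqref{L},
\[
W(w):=A^{-1}F(x+Rw)\,e^{(Rm(x)-\delta)w}=\int_\RR e^{-vw}\,d\mu(v)
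\]
with a positive measure $\mu$. By Lemma~\ref{loc}, $W=Pe^\gamma$ for $|w|\le1/4$. So \eqref{Pb} gives $W\le e^{4n}$ on $[-1/4,1/4]$, and in particular $\mu(\RR)\le e^{4n}$. By \eqref{KZ} there is $w_0\in[-1/8,1/8]$ with $W(w_0)\ge e^{-4n}$. On the other hand,
\[
\int_{|v|>80n}e^{-vw_0}d\mu(v)\le e^{-10n}\bigl(W(1/4)+W(-1/4)\bigr)\le\tfrac12e^{-4n}.
\]
Therefore $\mu([-80n,80n])\ge\frac12e^{-14n}\ge e^{-15n}$.

Let $\lambda/n$ be large. Lemma~\ref{sad} applies to $\varphi(w):=\lambda w^2+\gamma_1(w)-\gamma(w)$ with $M=1$, and $G(w)e^{\lambda w^2}=W(w)e^{\varphi(w)}$. Hence
\[
\int_{-\eta}^\eta G(iy)e^{-\lambda y^2}dy=\int J\,d\mu\ \overset{\eqref{J}}{\ge}\ \lambda^{-1}e^{-16n}-e^{4n-\kappa\lambda}.
\]
The integral over $|y|>\eta$ has modulus at most $e^{3n-\kappa\lambda}$. Since $n\ge1$ and $\kappa$ is absolute, the total is positive once $\lambda/n$ exceeds an absolute constant.
\end{proof}

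Now assume {\bf z1} and normalize $F(0)=1$. The sequence $\Z$ is admissible because $\mathcal L\subset\mathcal B$. Apply Proposition~\ref{pr} with $G=P$ and $n=n_j$. By \eqref{H}, we get $H_tp_j>0$ on $I_j$ whenever $4^j/(4t)\ge C_1n_j$. Thus $2^j/T_j\le4C_12^{-j}n_j$, and \eqref{crit} follows.

\subsection{Construction of a multiplier}\label{mult}

\begin{theorem}\label{th2}
Let $F_0\in\mathcal B$, and let $\Z=\Zero_{F_0}$ satisfy \eqref{crit}. Then there are an entire function $K$ and a number $\tau\ge0$ such that
\[
F_0(z)\,e^{K(z)}=\int_\tau^{+\infty}e^{-zu}\rho(u)\,du,\qquad z\in\CC,
\]
where $\rho\in C^\infty(\RR)$, $\rho=0$ on $(-\infty,\tau]$ and $\rho>0$ on $(\tau,+\infty)$.
\end{theorem}

We shall take $K=K_-+LK_+$ with a large number $L\ge1$. The term $K_-$ is responsible for large $u$, and $K_+$ for $u$ close to $\tau$.

\subsubsection{Choice of $K_-$}

Let $0=u_0<u_1<\cdots$ with $u_{k+1}\ge u_k+1$. Let $\chi$ be the continuous function with $\chi(0)=0$ and $\chi'=k$ on $(u_k,u_{k+1})$. Define the entire functions
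\begin{equation}\label{h}
h(z):=\int_0^{+\infty}e^{-zu-\chi(u)}du,\qquad K_-:=e^h .
\end{equation}
We have $h(x)\ge1/2$ for $x\le3/2$, and $h(x)\ge u_{k+1}$ for $x\le-k$. So $h$ can be made to grow arbitrarily fast as $x\to-\infty$. Choose the $u_k$ so that
\begin{equation}\label{Om}
e^{|x|}+\sup_{y\in\RR}\frac{|F_0(x+iy)|+|F_0'(x+iy)|}{F_0(x)}\le C(F_0)\,h(x),\qquad x\le3/2 .
\end{equation}

The function $\chi$ is superadditive, so $\phi(u):=e^{-xu-\chi(u)}$ is submultiplicative for each real $x$. Therefore
\begin{equation}\label{hk}
|h^{(k)}(x+iy)|\le\int_0^{+\infty}\!u^k\phi(u)\,du=k!\int_{\RR_+^{k+1}}\!\phi(s_0+\dots+s_k)\,ds\le k!\,h(x)^{k+1}.
\end{equation}
Further, $\chi=0$ on $[0,1]$, and
\begin{equation}\label{cos}
\int_0^1(1-\cos yu)\,du\ge c\min(1,y^2).
\end{equation}
Hence
\begin{equation}\label{hd}
h(x)-\Re h(x+iy)\ge c\min(1,y^2),\qquad x\le3/2 .
\end{equation}

The function $F_1:=F_0e^{K_-}$ belongs to $\mathcal B$ and has zero sequence $\Z$. Multiplying $F_0$ by a positive constant, we may assume $|F_1|\le1$ on $\Pi_0$. From now on $\tau$, $n_j$, $m$, $A$, $\gamma$, $\delta$ are those of Lemma~\ref{loc} for $F_1$.

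\subsubsection{Choice of $K_+$}

For $l\ge0$ put
\[
N_l:=\sum_{j\ge0}\Bigl(n_j+\frac{4^j}{T_j}\Bigr)\min\bigl(2^{(l-j)/2},\,3^{l-j}\bigr).
\]
By \eqref{crit} and Lemma~\ref{loc}, $\sum2^{-l}N_l<+\infty$. Moreover,
\begin{equation}\label{N}
\sqrt2\,N_l\le N_{l+1}\le3N_l,\qquad N_l\ge n_0+\dots+n_l,\qquad N_l\ge4^l/T_l .
\end{equation}
Define the entire function
\[
K_+(z):=\sum_{l\ge0}N_l\int_0^1\bigl(e^{-zu/2^l}-1\bigr)\,du .
\]
Then $\Re K_+\le0$ on $\Pi_0$, $K_+'(+\infty)=0$ and $K_+'(-\infty)=-\infty$. Keeping only the $l$th term and using \eqref{cos}, we get
\begin{equation}\label{Kd}
K_+(x)-\Re K_+(x+iy)\ge c_0N_l\min(1,4^{-l}y^2)\qquad\text{if }x\le2^{l+2},
\end{equation}
with an absolute $c_0>0$. Letting $y\to0$ gives $K_+''(x)\ge2c_04^{-l}N_l$ for these $x$. For $\Re z\ge2^j$, \eqref{N} gives
\begin{equation}\label{K2}
|K_+''(z)|\le\sum_{l\ge0}4^{-l}N_l\min(1,2\cdot8^{l-j})\le7\cdot4^{-j}N_j .
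\end{equation}

Put $F:=F_0e^K=F_1e^{LK_+}$. By \eqref{N} and \eqref{Kd}, $F(x+iy)=O(e^{-c\sqrt{|y|}})$ in each vertical strip. Hence
\begin{equation}\label{rho}
\rho(u):=\frac1{2\pi}\int_\RR F(x+iy)\,e^{(x+iy)u}\,dy
\end{equation}
does not depend on $x\in\RR$. The function $\rho$ is real and smooth, and is $O(e^{xu})$ on $\RR$ for every $x$. By Fourier inversion, $F(z)=\int_\RR e^{-zu}\rho(u)\,du$.

For $x\ge1$, \eqref{rep} and \eqref{Kd} give $\int|F(x+iy)|\,dy\le Cxe^{-\tau x}$. Letting $x\to+\infty$ in \eqref{rho}, we get $\rho(u)=0$ for $u<\tau$.

To prove that $\rho>0$ on $(\tau,+\infty)$, put
\[
u(x):=\begin{cases}m(x)-LK_+'(x),&x\ge3/2,\\ \beta-K'(x),&x\le3/2,\end{cases}
\qquad\beta:=m(3/2)+K_-'(3/2).
\]
This function is continuous, with $u(+\infty)=\tau$ and $u(-\infty)=+\infty$. So it takes every value in $(\tau,+\infty)$. It therefore suffices to find one $L$ for which $\rho(u(x))>0$ for all $x\in\RR$. We compute $\rho(u(x))$ by \eqref{rho} along the line $\Re z=x$.

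\subsubsection{The case $x\ge3/2$}

Choose $j$ with $3R/2\le x\le3R$, where $R=2^j$, and put
\[
\lambda:=c_0LN_j,\qquad\Gamma(w):=K_+(x+Rw)-K_+(x)-RK_+'(x)w .
\]
Below, $o(\lambda)$ refers to $L\to+\infty$ and is uniform in $j$ and $x$. In particular $n_j=o(\lambda)$ and $\log\lambda=o(\lambda)$.

The number $\rho(u(x))$ is a positive multiple of $\int_\RR E(iy)\,dy$, where
\[
E(w):=A^{-1}F_1(x+Rw)\exp\bigl(L\Gamma(w)+Rm(x)w\bigr).
\]
Let $\theta\in(0,1/16]$ be an absolute constant, to be fixed below. By Lemma~\ref{loc}(ii), for $|w|\le1/4$,
\[
E(w)=P(w)\,e^{\theta\lambda w^2}\,e^{\varphi(w)+\delta w},\qquad\varphi(w):=L\Gamma(w)+\gamma(w)-\theta\lambda w^2 .
\]
By \eqref{Kd} and \eqref{K2}, $L\Gamma''(0)\ge2\lambda$, and $|\Gamma|\le N_j$ on this disc. So for large $L$, Lemma~\ref{sad} applies to $\varphi$ with $M=1+1/c_0$. The resulting $\eta$ and $\kappa$ are absolute and do not depend on $\theta$.

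\emph{The range $|y|\ge\eta$.} Let $l\ge j$ be the least integer with $R|y|\le2^l$. Then $2^{-l}R|y|\ge\eta$. By Lemma~\ref{loc}(iii), \eqref{N} and \eqref{Kd}, for large $L$,
\[
\log|E(iy)|\le(1-c_0L\eta^2)N_l\le-2\kappa\lambda\max(1,|y|)^{1/2}.
\]
Hence, for large $L$,
\begin{equation}\label{tail}
\int_{|y|\ge\eta}|E(iy)|\,dy\le e^{-\kappa\lambda}.
\end{equation}

\emph{The range $|y|\le\eta$.} Fix $\theta:=\kappa$, and put $b:=\theta\lambda$ and $q:=H_{1/(4b)}P$. The forward heat flow inverts \eqref{H}, so
\[
P(w)\,e^{bw^2}=\sqrt{b/\pi}\int_\RR q(s)\,e^{-bs^2+2bsw}\,ds .
\]
Consequently
\begin{equation}\label{main}
\int_{-\eta}^\eta E(iy)\,dy=\sqrt{b/\pi}\int_\RR q(s)\,e^{-bs^2}J(-2bs-\delta)\,ds .
\end{equation}
Here $q(s)=R^{-\deg P}(H_tp_j)(x+Rs)$ with $t=R^2/(4b)$. For large $L$ we have $4b>N_j$, so $t<T_j$ by \eqref{N}. Since $x+Rs\in I_j$ for $|s|\le1/2$, it follows that
\[
q>0\quad\text{on }[-1/2,1/2].
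\]
The polynomial $q$ is monic, so $\int_{-1/4}^{1/4}q\,ds\ge\frac128^{-n_j}$ by \eqref{KZ}. For $b\ge n_j$, \eqref{H} and \eqref{Pb} give $|q(s)|\le e^{n_j(5+|s|)}$ on $\RR$.

In \eqref{main} we use the lower bound in \eqref{J} for $|s|\le1/2$, and $|J|\le1$ for $|s|>1/2$. We keep the positive term of the lower bound only for $|s|\le1/4$, where $|2bs+\delta|\le b$ for large $L$. Together with \eqref{tail}, this gives
\[
\int_\RR E(iy)\,dy\ge e^{-(\theta/16+\theta^2)\lambda+o(\lambda)}-e^{-\kappa\lambda+o(\lambda)}-e^{-\theta\lambda/4+o(\lambda)} .
\]
Since $\theta/16+\theta^2\le\theta/8$ and $\kappa=\theta$, the right side is positive for large $L$, uniformly in $x\ge3/2$.

\subsubsection{The case $x\le3/2$}\label{left}

Here the constants may depend on $F_0$, but not on $x$ or $L$. Write $h=h(x)$ and $\Lambda:=L+e^h$, so that $1/2\le h\le\log\Lambda$. The number $\rho(u(x))$ is a positive multiple of $\int_\RR B(y)e^{\psi(y)}dy$, where
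\[
B(y):=e^{i\beta y}\,\frac{F_0(x+iy)}{F_0(x)},\qquad\psi(y):=K(x+iy)-K(x)-iyK'(x).
\]
By \eqref{Om}, $|B(y)-1|\le Ch|y|$.

The second and third derivatives of $K_+$ on the line $\Re z=x$ are $O(e^{|x|})$. So \eqref{Om} and \eqref{hk} give
\[
V:=K''(x)\le Ch^6\Lambda,\qquad|\psi'''|\le Ch^6\Lambda .
\]
By \eqref{hd}, $K_-(x)-\Re K_-(x+iy)\ge ce^h\min(1,y^2)$. Also, \eqref{Kd} now applies with every $l\ge0$. Hence
\[
\Re\psi(y)\le-c\Lambda y^2\quad(|y|\le1),\qquad\Re\psi(y)\le-c\Lambda-c\sqrt{|y|}\quad(|y|\ge1).
\]
These estimates and \eqref{Lap} yield
\[
\int_\RR Be^\psi\,dy=\sqrt{2\pi/V}+O(h^6/\Lambda)\ge ch^{-3}\Lambda^{-1/2}-Ch^6\Lambda^{-1}.
\]
As $h\le\log\Lambda$ and $\Lambda\ge L$, this is positive for large $L$, uniformly in $x\le3/2$. Theorem~\ref{th2} is proved.\qed

\subsection{Proof of the implication z2$\Rightarrow$z3}

\begin{lemma}\label{ex}
Every admissible sequence $\Z$ is the zero sequence of some $F_0\in\mathcal B$.
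\end{lemma}

\begin{proof}
By \eqref{Bl} there are $r_1<r_2<\cdots$ with $r_k\ge8k$ and
\[
\sum_{a\in\Z\cap\Pi_k,\ |a|\ge r_k}k\,(k+|\Re a|)\,|a|^{-2}\le2^{-k}.
\]
Let $\Z'$ consist of those $a\in\Z$ for which, with some $k=k(a)$, we have $r_k\le|a|<r_{k+1}$ and $\Re a>-k$. For such $a$ let $a^*:=-\bar a-2k$ be its reflection in the line $\Re z=-k$. Multiply the factors
\[
\frac{(z-a)(z-\bar a)}{(z-a^*)(z-\overline{a^*})}=1-\frac{4(z+k)(\Re a+k)}{(z-a^*)(z-\overline{a^*})}
\]
over $a\in\Z'$ with $\Im a>0$. By the choice of $r_k$, the product converges to a real meromorphic function $S$. In each $\Pi_\omega$, all but finitely many factors have modulus at most $1$. So $S$ is bounded near infinity in $\Pi_\omega$.

The points of $\Z\setminus\Z'$ together with the points $a^*$ form a symmetric sequence $b_1,\bar b_1,b_2,\bar b_2,\dots$ having finitely many terms in each $\Pi_\omega$. Consider the exponential integral
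\[
E_1(w)=\int_0^{+\infty}\frac{e^{-w-s}}{w+s}\,ds,\qquad w\notin(-\infty,0].
\]
Since $E_1(w)+\log w$ is entire, $\mathcal E:=e^{-E_1}$ is a real entire function whose only zero is a simple one at the origin. Also $\mathcal E(w)\to1$ as $w\to\infty$ in any $\Pi_\omega$.

Choose $L_k>0$ so that $|\mathcal E(L_kw)-1|\le2^{-k}$ for $\Re w\ge1$, and put
\[
F_0(z):=\pm S(z)\prod_k\mathcal E\bigl(L_k(z-b_k)\bigr)\,\mathcal E\bigl(L_k(z-\bar b_k)\bigr).
\]
This is a real entire function, bounded in every $\Pi_\omega$, with zero sequence $\Z$. It has no real zeros, so with a suitable sign it lies in $\mathcal B$.
\end{proof}

Under {\bf z2}, apply Theorem~\ref{th2} to the function of Lemma~\ref{ex}. Then $e^{\tau z}F_0(z)e^{K(z)}$ has the properties required in {\bf z3}. This completes the proof of Theorem~\ref{th1}.\qed

\section{Conditions in terms of distances}\label{dist}

\begin{corollary}\label{cor}
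Let $\Z$ be admissible, and put $S_j:=\sup_{s\in\RR}\sum_{a\in\Z\cap Q_j}|s-a|^{-2}$.
\begin{itemize}
\item[\rm(a)] If $\sum2^jS_j<+\infty$, then {\bf z1} holds. In particular, it holds if
\begin{equation}\label{par}
\sum_{a\in\Z,\ \Re a>0}\frac{\Re a}{(\Im a)^2}<+\infty .
\end{equation}
\item[\rm(b)] If the numbers $\deg p_j$ are bounded, then \eqref{par} is also necessary for {\bf z1}.
\end{itemize}
\end{corollary}

If $\Z$ avoids an angle $\{|\arg z|<\alpha\}$, then \eqref{par} follows from \eqref{Bl}. This is the case treated in \cite{KV}.

\begin{proof}
(a) Let $x\in\RR$ and $b=1/(4t)\ge2S_j$. Let $s$ be a minimum point of $p_j(s)e^{b(s-x)^2}$ on $\RR$. Shifting the line of integration in \eqref{H} to $\Re z=s$, we see that $H_tp_j(x)$ is a positive multiple of
\[
\sqrt{b/\pi}\int_\RR e^{-by^2}\prod_{a\in\Z\cap Q_j}(1+w_a)e^{-w_a}\,dy,\qquad w_a:=\frac{iy}{s-a}.
\]
The Taylor series gives $|(1+w)e^{-w}-1|\le(|w|-1)e^{|w|}+1\le e^{|w|^2}-1$. So the product differs from $1$ by at most $e^{S_jy^2}-1$. The whole expression therefore differs from $1$ by at most $\sqrt2-1$. Thus $1/T_j\le8S_j$, and Theorem~\ref{th1} applies.

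For the last assertion, $S_j\le\sum_{a\in\Z\cap Q_j}(\Im a)^{-2}$. Each point $a$ lies in at most five rectangles $Q_j$, and for these $2^j\le2\Re a$.

(b) Let $\deg p_j\le D$ for all $j$. There is $\varepsilon=\varepsilon(D)\in(0,1)$ such that no polynomial $p$ of degree at most $D$, positive on $\RR$ and vanishing at $i$, satisfies $(\log p)''\ge-\varepsilon$ on $[-1/\varepsilon,1/\varepsilon]$. Otherwise a normalized limit would be a nonconstant polynomial $p\ge0$ with $p(\frac{s+t}2)^2\le p(s)p(t)$ on $\RR$. This is impossible, because $\log p$ is strictly concave near $+\infty$.

Assume {\bf z1}, with $F(0)=1$. Since $\log F$ is convex on $\RR$, Lemma~\ref{loc}(ii) gives $(\log p_j)''\ge-32n_j/R^2$ on $I_j$. Let $a\in\Z$ with $3R/2\le\Re a\le3R$.

If $|\Im a|\le\varepsilon R/2$, apply the choice of $\varepsilon$ to $p(s)=p_j(\Re a+s|\Im a|)$. We get $32n_j(\Im a)^2\ge\varepsilon R^2$. There are at most $D$ such points, so they contribute $O(2^{-j}n_j)$ to \eqref{par}.

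The terms with $|\Im a|>\varepsilon R/2$, over all $j$, and those with $0<\Re a<3/2$ have a finite sum by \eqref{Bl}.
\end{proof}

In general the property {\bf z1} is neither hereditary nor stable.

\begin{theorem}\label{th3}
The sequence
\[
\Z:=\bigl\{32^k+i\pi k^2(l+\tfrac12)\colon k\ge1,\ l\in\mathbb Z\bigr\}
\]
satisfies {\bf z1}, but {\bf z1} fails for each of the following admissible sequences:
\begin{itemize}
\item[\rm(a)] the subsequence $\{32^k\pm i\pi k^2/2\}$;
\item[\rm(b)] a sequence $\Z'$ obtained by moving each $a\in\Z$ vertically by at most $C\exp\bigl(-\Re a/\log^4\Re a\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $x_k:=32^k$. Then $\Z$ is the zero sequence of
\[
\prod_{k\ge1}\frac{1+e^{-2(z-x_k)/k^2}}{1+e^{2x_k/k^2}} .
\]
This is the Laplace transform of a sum of independent random variables with values $0$ and $2/k^2$. The sum is bounded, so the product lies in $\mathcal L$. Assertion (a) follows from Corollary~\ref{cor}(b).

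For (b), put $\varepsilon_k:=\exp(-x_k/k^4)$. Let $\Z'$ consist of the zeros of all the functions $2\cosh((z-x_k)/k^2)-\varepsilon_k$. These zeros lie on the lines $\Re z=x_k$, within $k^2\varepsilon_k$ of the corresponding points of $\Z$. So $\Z'$ is admissible and the displacements are as stated.

Suppose that $\Z'=\Zero_F$ with $F\in\mathcal L$, $F(0)=1$. Take $j=5k$ and $x=R=x_k$. Let $G$ be the positive multiple of $2\cosh(Rw/k^2)-\varepsilon_k$ with $G(0)=P(0)$. Then $|G(iy)|\le3\cdot8^{\deg P}$. Moreover $G/P=\prod(1+w^2/y^2)$, where $y$ runs over the terms greater than $1$ of two arithmetic progressions with step $2\pi k^2/R$.

Hence Proposition~\ref{pr} applies with $n=n_j+CR/k^2$. For $\lambda=C_1n$ it gives
\[
2\exp\Bigl(-\frac{R^2}{4k^4\lambda}\Bigr)>\varepsilon_k=\exp\Bigl(-\frac R{k^4}\Bigr).
\]
Thus $\lambda\ge R/8$ for large $k$. But $n/R\to0$ as $k\to\infty$, a contradiction.
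\end{proof}

\section{Measures in several variables}\label{sev}

If the support of the measure is not restricted, then condition \eqref{crit} disappears, and the argument of \ref{left} works in every dimension. Let $\mathcal B_d$ be the class of entire functions $F\not\equiv0$ on $\CC^d$ that are bounded in every tube $\{|\Re z|\le\omega\}$. For the description of their zero divisors in terms of volume growth, see Russakovskii \cite{Ru}. The case $d=1$ of the next theorem is due to Kamynin and Ostrovskii \cite{KO}.

\begin{theorem}\label{th4}
A divisor $\Z$ in $\CC^d$ is the zero divisor of an everywhere convergent Laplace transform of a nonzero positive measure on $\RR^d$ if and only if it is invariant under complex conjugation, does not meet $\RR^d$, and is the zero divisor of a function in $\mathcal B_d$.
\end{theorem}

\begin{proof}
Necessity is clear. Conversely, let $F\in\mathcal B_d$ have divisor $\Z$. Then $\overline{F(\bar z)}=F(z)e^{2\ell(z)}$ with an entire function $\ell$. The function $F_0:=\pm Fe^{\ell}$ satisfies $F_0(z)^2=F(z)\overline{F(\bar z)}$. So $F_0\in\mathcal B_d$, and with a suitable sign $F_0>0$ on $\RR^d$. Below, the constants may depend on $d$ and $F_0$.

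With $h$ from \eqref{h}, put
\[
U(z):=\sum_{k=1}^d\bigl(h(z_k)+h(-z_k)\bigr),\qquad K(z):=L\sum_{k=1}^dz_k^2+e^{U(z)} .
\]
Since $U(x)\ge h(-\max_k|x_k|)\ge1$, we can choose $h$ so that
\[
\sup_{y\in\RR^d}|\nabla F_0(x+iy)|\le CU(x)F_0(x),\qquad x\in\RR^d .
\]
The function $F_0e^K$ has Gaussian decay in each tube. So it is the Laplace transform of the real function
\[
\rho(u)=(2\pi)^{-d}\int_{\RR^d}(F_0e^K)(x+iy)\,e^{(x+iy)\cdot u}\,dy,
\]
which does not depend on $x\in\RR^d$.

Given $u\in\RR^d$, let $x$ minimize $K(x)+x\cdot u$, so that $u=-\nabla K(x)$. Write $U=U(x)$ and $\Lambda:=L+e^U$, and put $\psi(y):=K(x+iy)-K(x)+iy\cdot u$. By \eqref{hk}, the second and third derivatives of $\psi$ are $O(U^6\Lambda)$. For each $k$ one of the numbers $\pm x_k$ is nonpositive, so \eqref{hd} gives
\[
\Re\psi(y)\le-L|y|^2-ce^U\min(1,|y|^2).
\]
Let $V$ be the Hessian of $K$ at $x$. The Taylor estimate used in \eqref{Lap} now yields
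\[
\int_{\RR^d}\frac{F_0(x+iy)}{F_0(x)}\,e^{\psi(y)}dy=\frac{(2\pi)^{d/2}}{\sqrt{\det V}}+O\bigl(U^6\Lambda^{-(d+1)/2}\bigr).
\]
The first term is at least $c(U^6\Lambda)^{-d/2}$, and $U\le\log\Lambda$. Hence for large $L$ we have $\rho(u)>0$ for all $u\in\RR^d$.
\end{proof}

\end{document}
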